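\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}

\title[Two waves suffice]{Two waves determine the quadratic part of a semilinear wave equation on a Lorentzian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Neumann-to-Dirichlet map of $\square_gu+H(x,u)=0$ on a Lorentzian manifold of dimension at least three with timelike boundary. For every $K\geq2$, the first $K$ derivatives of this map at zero carry exactly the same information as the first $K$ Taylor coefficients of $H$ in the causal domain of the boundary. Nothing is assumed about cut points, conjugate points or convexity, and $H$ may contain an unknown potential wherever its quadratic coefficient is nonzero. In particular, interactions of two waves determine both the quadratic coefficient and the potential.
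\end{abstract}
\maketitle

\section{Introduction}

Let $N$ be a compact connected manifold of dimension $n\geq2$ with nonempty boundary. On $M=\R\times N$ we fix a smooth Lorentzian metric
\begin{equation}\label{metric}
g=-\beta(t,x')\,dt^2+\kappa(t,x'),
\end{equation}
with $\beta>0$ and $\kappa(t,\cdot)$ Riemannian. Let $T>0$ and $\Sigma=(0,T)\times\partial N$, and write $\nu$ for the outward unit normal. Our subject is the problem
\begin{equation}\label{main}
\square_gu+H(x,u)=0\ \text{ in }M\cap\{t<T\},\qquad \partial_\nu u=f\ \text{ on }\Sigma,\qquad u=0\ \text{ for }t<0 .
\end{equation}
The function $H$ is smooth and real, with $H(x,0)=0$ and Taylor series $\sum_{k\geq1}h_k(x)u^k$. We call $h_1$ the potential. The data $f$ are smooth on $\overline\Sigma$ and vanish near $t=0$. For small $f$, the Neumann-to-Dirichlet map is $\Lambda f=u|_\Sigma$. Its $k$-th linearization
\[
\Lambda_k(f_1,\dots,f_k)=\partial_{\epsilon_1}\cdots\partial_{\epsilon_k}\Lambda(\epsilon_1f_1+\dots+\epsilon_kf_k)\big|_{\epsilon=0}
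\]
records the interaction of $k$ waves. It depends only on $h_1,\dots,h_k$. We ask whether, conversely, $\Lambda_1,\dots,\Lambda_K$ determine $h_1,\dots,h_K$.

For $K=1$ this is the Lorentzian Calder\'on problem for a potential. There $\Lambda_1$ gives the light ray transform of $h_1$ \cite{SY}, and uniqueness is known under additional hypotheses \cite{AFO,ORS}.

The use of the higher linearizations for wave equations goes back to Kurylev, Lassas and Uhlmann \cite{KLU}, and for the recovery of $H$ to Lassas, Uhlmann and Wang \cite{LUW}. Our starting point is the theorem of Hintz, Uhlmann and Zhai \cite{HUZ}: if $n=3$, $h_1=0$, the boundary is null-convex and null geodesics have no cut points, then $\Lambda$ determines every $h_k$ in the causal domain. The geometric hypotheses were removed in \cite{LLPT2} for $H=h_ku^k$ with $k\geq4$, and partial data with $h_1=h_2=0$ are considered in \cite{LW}. From interior measurements, potentials were recovered in \cite{FO} for a cubic equation, in \cite{LLPoT} for a quadratic one, and in \cite{CLZ} for analytic $H$ when $n=3$ and there are no cut points.

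The quadratic coefficient is the hardest one in these works. In \cite{HUZ,LLPoT,CLZ} three waves give its square, and four are used to find its sign. Two conormal waves create no new propagating singularities, and for this reason two waves are regarded as insufficient in \cite[\S5]{HUZ}. The second linearization leads to a completeness problem for products of three linear waves, which is described in \cite[\S1.1]{LLPoT} as not known to be solvable in general. It has been solved in Minkowski space by means of the Radon transform \cite{LLPT1,AT}. For the time-independent Westervelt equation it has been reduced to a weighted ray transform \cite{AUZ}. We show that two waves suffice for every metric \eqref{metric}.

Write $p\leq q$ if $p=q$ or a future directed causal curve leads from $p$ to $q$, and $p\ll q$ if a timelike one does. Let $J^\pm$ denote causal future and past, and put $J(p,q)=J^+(p)\cap J^-(q)$. The causal domain is
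\[
\mathbb U=J^+(\Sigma)\cap J^-(\Sigma).
\]

\begin{theorem}\label{T1}
Let $n\geq2$ and $K\geq2$. Let $H^{(1)},H^{(2)}$ be as above, and assume that
\begin{equation}\label{hyp}
h_2^{(1)}\text{ has no zeros in }\ \mathbb U\cap\supp\bigl(h_1^{(2)}-h_1^{(1)}\bigr).
\end{equation}
Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\Lambda^{(1)}_k=\Lambda^{(2)}_k$ for $1\leq k\leq K$;
\item[(ii)] $h_k^{(1)}=h_k^{(2)}$ in $\mathbb U$ for $1\leq k\leq K$.
\end{enumerate}
\end{theorem}

Condition \eqref{hyp} is void when the potential is known, in particular in the setting of \cite{HUZ}. So the theorem of \cite{HUZ} holds in all dimensions $n\geq2$, without either geometric hypothesis, and each $h_k$ is determined at the first order at which it enters the data. For $n=1$ the statement is false; see Section~\ref{S5}.

The proof also applies to interior measurements. Let $\widetilde M=\R\times\widetilde N$ carry a metric of the form \eqref{metric}, with $\widetilde N$ closed, connected and of dimension $n\geq2$. Let $\omega_\pm\subset\widetilde N$ be nonempty open sets, possibly disjoint, and put
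\[
\Omega_\pm=(0,T)\times\omega_\pm,\qquad \mathbb D=J^+(\Omega_-)\cap J^-(\Omega_+).
\]
For small $\phi\in C_c^\infty(\Omega_-)$ let $L\phi=u|_{\Omega_+}$, where $\square_gu+H(x,u)=\phi$ and $u=0$ for $t<0$.

\begin{theorem}\label{T2}
Suppose that $H^{(1)}=H^{(2)}$ over $\Omega_-\cup\Omega_+$. Then Theorem~\ref{T1} holds with $L$ and $\mathbb D$ in place of $\Lambda$ and $\mathbb U$.
\end{theorem}

The argument follows supports instead of singularities. A Gaussian beam and its complex conjugate interact to give a non-oscillating source along a null geodesic. We test this source against a backward wave with a sharp front. If the potential is known, this gives a Volterra equation for $h_2$ along the geodesic. If it is not, let $a$ and $b$ be the differences of the quadratic and of the linear coefficients. Near an extreme point of their supports, the Volterra equation implies $\Delta a\approx h_2b$, where $\Delta$ is the Laplacian on the intersection of a forward and a backward light cone. Different pairs of cones give relations that are compatible only if $a=b=0$.

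Several ideas are borrowed. Multiplying beams by their conjugates is used, with more factors, in \cite{LLPT2}. Progressing waves \cite{Fr} and the Volterra equations they produce \cite{Ro} are classical, and \cite{AT} mentions such waves as a possible tool on manifolds. Lemma~\ref{Lloc} is a relative of the uniqueness theorems for characteristic problems in \cite{IK,Le}. The exponential weight at an artificial boundary in Section~\ref{S44} is inspired by \cite{UV}.

Section~\ref{S2} contains the forward theory and the implication (ii)$\Rightarrow$(i). Section~\ref{S3} treats a known potential and Section~\ref{S4} an unknown one. Section~\ref{S5} discusses the hypotheses.

\section{Well-posedness and linearization}\label{S2}

Fix an integer $m>(n+1)/2$. Let $X$ be the algebra of functions in $H^m((-\infty,T)\times N)$ that vanish for $t<0$. The linear problem for $P=\square_g+h_1$ with zero Neumann data has a bounded solution operator $Q_N:X\to X$, and smooth data give smooth solutions; see \cite[Theorem 3.1]{DH} and \cite[\S2]{HUZ}. If $v\in X$ solves $Pv=0$ and $\partial_\nu v=f$, then \eqref{main} reads $u=v-Q_N(H(\cdot,u)-h_1u)$. By the implicit function theorem, it has a unique small solution for small $v$, and this solution depends smoothly on $v$.

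For $f=\sum\epsilon_if_i$ and $k\geq2$, the function $U=\partial_{\epsilon_1}\cdots\partial_{\epsilon_k}u|_{\epsilon=0}$ satisfies
\[
PU=-k!\,h_kv_1\cdots v_k+R_k,\qquad \partial_\nu U=0 .
\]
Here $v_i$ is the linear wave with data $f_i$. The term $R_k$ is a polynomial in $h_2,\dots,h_{k-1}$ and the $\epsilon$-derivatives of $u$ of order less than $k$, and $R_2=0$. If $Pw=0$ and $w=0$ near $t=T$, Green's formula gives
\begin{equation}\label{green}
\int_\Sigma\Lambda_k(f_1,\dots,f_k)\,\partial_\nu w\,dS=\int_{(0,T)\times N}\bigl(k!\,h_kv_1\cdots v_k-R_k\bigr)w\,dV.
\end{equation}

On $\widetilde M$, let $Q$ and $Q^*$ be the solution operators of $P$ with zero Cauchy data at $t=0$ and at $t=T$, respectively. They are adjoint to each other. For $\psi\in C_c^\infty(\Omega_+)$, the number $-\int L_k(\phi_1,\dots,\phi_k)\psi\,dV$ equals the right side of \eqref{green} with $\widetilde N$ in place of $N$, $v_i=Q\phi_i$ and $w=Q^*\psi$.

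\begin{proof}[Proof of \textup{(ii)$\Rightarrow$(i)}]
By finite speed of propagation, all $\epsilon$-derivatives of $u^{(j)}$ vanish outside $J^+(\Sigma)$. Suppose that those of order less than $k\leq K$ agree in $J^-(\Sigma)$ for $j=1,2$. The difference of the derivatives of order $k$ then solves a linear problem with zero Neumann data and a source that vanishes in $J^-(\Sigma)$. So it vanishes there too. The proof for $L$ is the same.
\end{proof}

For Theorem~\ref{T1} we take $\widetilde N$ to be the double of $N$, extend $g$ in the form \eqref{metric}, and set
\[
\Omega_\pm=\Omega:=(0,T)\times(\widetilde N\setminus N).
\]
Then $\mathbb U=\mathbb D\cap M$. Indeed $\Sigma\subset\mathbb D$, and a causal curve between $\Omega$ and a point of $M$ can be cut at the boundary.

\section{Recovery of the nonlinear terms}\label{S3}

\subsection{Notation and preliminaries}\label{S31}

From now on coefficients and waves are considered on the slab $[0,T]\times\widetilde N$. Let $P_j=\square_g+h_1^{(j)}$, with smooth potentials and solution operators $Q_j,Q_j^*$. Put
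\[
h=h_2^{(1)},\qquad a=h_2^{(2)}-h_2^{(1)},\qquad b=h_1^{(2)}-h_1^{(1)},\qquad \cK=\supp a\cup\supp b .
\]
We assume that $h$ is smooth, that $a$ is smooth or is $1_M$ times a smooth function, and that $\cK$ does not meet $\Omega_\pm$. We also assume that for all $\phi_1,\phi_2\in C_c^\infty(\Omega_-)$ and $\psi\in C_c^\infty(\Omega_+)$,
\begin{gather}
W_\psi:=Q_2^*\psi-Q_1^*\psi=0\quad\text{in }\Omega_-,\label{D1}\\
\int h\,(Q_1\phi_1)(Q_1\phi_2)\,Q_1^*\psi\,dV=\int(h+a)(Q_2\phi_1)(Q_2\phi_2)\,Q_2^*\psi\,dV.\label{D2}
\end{gather}
In Theorem~\ref{T2} these identities say that $L_1$ and $L_2$ agree for the two equations. They extend to complex $\phi_i$ by linearity. Set $F_\psi=a\,Q_2^*\psi+hW_\psi$.

The manifold $\widetilde M$ is globally hyperbolic. So $\leq$ is closed, and $J(p,q)$ is compact and upper semicontinuous in $(p,q)$. We may take $g$ independent of $t$ for large $|t|$. Then
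\[
s_y(x)=\max\{\sigma:(\sigma,y)\leq x\},\qquad r_y(x)=\min\{\rho:x\leq(\rho,y)\}
\]
are finite, continuous in $(x,y)$, and nondecreasing along future directed causal curves. We have $J^+((\sigma,y))=\{s_y\geq\sigma\}$ and $J^-((\rho,y))=\{r_y\leq\rho\}$.

Call a future directed null geodesic segment $[p,x]$ \emph{regular} if it is the only causal curve from $p$ to $x$ and its endpoints are not conjugate. We use the following standard facts and their time reversals; see \cite[Chapter 9]{BEE} and \cite[Chapters 10 and 14]{ON}.
\begin{enumerate}
\item[(G1)] If $p\leq x$, $p\neq x$ and $p\not\ll x$, then every causal curve from $p$ to $x$ is a null geodesic, and its proper subsegments are regular.
\item[(G2)] Null segments close to a regular one are regular. If $[(\sigma_0,y_0),x_0]$ is regular, then $s_y(x)$ is smooth near $(x_0,y_0)$. The field $-\nabla s_y$ is future directed, null and geodesic, and is tangent at $x$ to the segment from $(s_y(x),y)$. The map $y\mapsto\R\nabla s_y(x)$ is a submersion into the sphere of null directions at $x$.
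\end{enumerate}
Fact (G2) follows from the inverse function theorem for $(\sigma,\xi)\mapsto\exp_{(\sigma,y)}\xi$, with $\xi$ null, and the Gauss lemma. Uniqueness of the segment and compactness identify $s_y$ with the local inverse. The last assertion holds because $\exp_x$ maps a piece of the past null cone diffeomorphically onto the graph of $y\mapsto s_y(x)$.

By (G1), every point of $J^+(\Omega_-)\setminus\Omega_-$ with $t<T$ is the endpoint of a regular segment from $\Omega_-$. The same holds for $\Omega_+$ with time reversed. Lengths $|\cdot|$ of tensors refer to an auxiliary Riemannian metric, and $\langle\cdot,\cdot\rangle$ refers to $g$.

\subsection{Interaction of a Gaussian beam with its conjugate}

\begin{lemma}\label{Lray}
Let $\gamma$ be an affinely parametrized null geodesic from a point of $\Omega_-$ to $\{t=T\}$. Suppose that $a$ is continuous at almost every point of $\gamma$. Then $\int_\gamma F_\psi=0$ for all $\psi\in C_c^\infty(\Omega_+)$.
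\end{lemma}

\begin{proof}
Prolong $\gamma$ slightly at both ends. The Gaussian beam construction \cite[\S4]{FO}, \cite[\S4]{HUZ} provides smooth functions $U_\lambda$, supported in any prescribed tube around $\gamma$, such that as $\lambda\to\infty$
\[
\|\square_gU_\lambda\|_{L^2}\to0,\qquad |U_\lambda|^2\,dV\rightharpoonup\text{the affine parameter measure on }\gamma .
\]
To see the second property, recall that in Fermi coordinates $U_\lambda=c\lambda^{n/4}e^{i\lambda\varphi}\mathfrak a_\lambda$. Here $\operatorname{Im}\varphi$ vanishes on $\gamma$ and has a positive definite transversal Hessian. Along $\gamma$, the determinant of this Hessian is a constant multiple of $|\mathfrak a_0|^4$, where $\mathfrak a_0$ is the leading amplitude.

Choose $\chi(t)$ rising from $0$ to $1$ on the added initial piece of $\gamma$, which we take inside $\Omega_-$. For a thin tube, $\phi_\lambda=[\square_g,\chi]U_\lambda$ belongs to $C_c^\infty(\Omega_-)$, and
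\[
Q_j\phi_\lambda=\chi U_\lambda-Q_j(\chi P_jU_\lambda).
\]
As $U_\lambda$ concentrates on a null set, $\chi P_jU_\lambda$ tends to zero weakly in $L^2$. The operator $Q_j$ maps $L^2$ to $H^1$, so the last term tends to zero in $L^2$. Now \eqref{D2} with $\phi_1=\phi_\lambda$ and $\phi_2=\overline{\phi_\lambda}$ gives $\int F_\psi\chi^2|U_\lambda|^2\,dV\to0$. This proves the lemma, since $F_\psi$ is bounded, is continuous at almost every point of $\gamma$, and vanishes in $\Omega_-$.
\end{proof}

\subsection{Progressing waves and a Volterra equation}

\begin{lemma}\label{Lprog}
Let $[x_0,q]$ be regular, with $t(x_0)>0$ and $q=(\rho_0,y')\in\Omega_+$, and put $r=r_{y'}$. Let $q'$ be an interior point of the segment with $[q',q]\subset\Omega_+$. Then there are a neighborhood $\cO$ of $[x_0,q']$, an open interval $I\ni\rho_0$, and smooth bounded functions $A>0$ on $\cO$ and $B^{(j)}$ on $\cO\times I$ with the following property. For each $\eta\in C_c^\infty(I)$ there is $\psi_\eta\in C_c^\infty(\Omega_+)$, supported in $\{r\leq\sup\supp\eta\}$, such that
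\begin{equation}\label{prog}
Q_j^*\psi_\eta(x)=A(x)\eta(r(x))+\int_{r(x)}^\infty B^{(j)}(x;\rho)\eta(\rho)\,d\rho,\qquad x\in\cO,\quad j=1,2 .
\end{equation}
The functions $A,B^{(j)}$ depend smoothly on small changes of $y'$. With $W=B^{(2)}-B^{(1)}$ and $\cT=2\langle dr,d\,\cdot\,\rangle+\square_gr$, we have
\begin{equation}\label{goursat}
P_1W=-bB^{(2)}\ \text{ where }r\leq\rho,\qquad \cT W=bA\ \text{ where }r=\rho .
\end{equation}
\end{lemma}

\begin{proof}
Let $\widetilde w$ have the form of the right side of \eqref{prog}, with a kernel $\widetilde B$. Since $\langle dr,dr\rangle=0$,
\begin{equation}\label{comp}
P_j\widetilde w=(\cT A)\eta'(r)+\bigl(P_jA-\cT\widetilde B|_{\rho=r}\bigr)\eta(r)+\int_r^\infty(P_j\widetilde B)\eta\,d\rho .
\end{equation}
Fix $q''$ between $q'$ and $q$. In a flow box of $\nabla r$ around $[x_0,q'']$ solve the transport equations
\[
\cT A=0,\qquad \cT B_0=P_jA,\qquad \cT B_{k+1}=P_jB_k,
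\]
with $A=1$ and $B_k=0$ on a transversal through $q'$. Let $\widetilde B^{(j)}$ be a Borel sum of $\sum B_k(\rho-r)^k/k!$, formed with the same cutoffs for $j=1,2$. Then the first two terms of \eqref{comp} vanish, and $P_j\widetilde B^{(j)}$ vanishes to infinite order at $\rho=r$. Because $b=0$ in $\Omega_+$, the two kernels agree near $[q',q'']$.

Take a cutoff $\chi$ in the flow box that equals $1$ near $[x_0,q']$ and $0$ near $[q'',q]$. Take $\chi_1\in C_c^\infty(\Omega_+)$ equal to $1$ near $[q',q'']$ and supported where the kernels agree. Then $\psi_\eta=\chi_1[\square_g,\chi]\widetilde w$ is independent of $j$, and
\[
P_j(\chi\widetilde w)=\psi_\eta+(1-\chi_1)[\square_g,\chi]\widetilde w+\int E_j(\cdot\,;\rho)\eta(\rho)\,d\rho,\qquad E_j=\chi1_{\{r\leq\rho\}}P_j\widetilde B^{(j)} .
\]
The middle term is supported in $\{r\leq\sup I\}$ and in a fixed compact set disjoint from $[x_0,q]=J(x_0,q)$. If $\cO$ and $I$ are small, its support does not meet $J^+(\cO)$, so $Q_j^*$ maps it to a function vanishing in $\cO$. The function $E_j$ is smooth in $(x,\rho)$, and $Q_j^*E_j$ is supported in $\{r\leq\rho\}$. Thus \eqref{prog} holds with $B^{(j)}=\widetilde B^{(j)}-Q_j^*E_j$. Every step is smooth in $y'$. Finally, \eqref{goursat} follows from \eqref{comp} and $P_1W_\psi=-b\,Q_2^*\psi$.
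\end{proof}

Let $\gamma$ be as in Lemma~\ref{Lray}. Suppose that $F_{\psi_\eta}=0$ on $\gamma\setminus\cO$ for all $\eta$ supported in an open interval $I'\subset I$. Let $x\in\gamma\cap\cO$ be a point of continuity of $a$, with $r(x)\in I'$ and $dr(\dot\gamma)>0$ at $x$. We insert \eqref{prog} into Lemma~\ref{Lray} and let $\eta$ tend to the Dirac mass at $r(x)$. As $r$ is monotone along $\gamma$, we obtain
\begin{equation}\label{star}
\frac{A(x)a(x)}{dr(\dot\gamma)|_x}+\int_{\gamma\cap\cO\cap J^-(x)}\bigl(aB^{(2)}+hW\bigr)(\cdot\,;r(x))=0 .
\end{equation}

A \emph{corner} at $x_0$ is a pair of regular segments $[p,x_0]$ and $[x_0,q]$ that are not tangent at $x_0$, with $p=(\sigma_0,y)\in\Omega_-$ and $q=(\rho_0,y')\in\Omega_+$. Given a corner, put $s=s_y$ and $r=r_{y'}$. Then $\ell=-\langle ds,dr\rangle>0$ near $x_0$. Complete $s,r$ to coordinates $(s,r,z)$, with $z\in\R^{n-1}$, $z(x_0)=0$ and $\langle ds,dz^i\rangle=0$. Fix a small $\delta_0$ such that these are defined on a box $\mathcal R_{\delta_0}\Subset\cO$, where
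\[
\mathcal R_\delta=\{|s-\sigma_0|<\delta,\ |r-\rho_0|<\delta,\ |z|<\delta\}.
\]
The lines $(s,z)=\mathrm{const}$ are null geodesics coming from $(s,y)\in\Omega_-$, with affine velocity $-\nabla s=\ell\partial_r$. Suppose that $F_{\psi_\eta}$ vanishes on such a geodesic before it enters the box. Then \eqref{star} becomes
\begin{equation}\label{volt}
\frac{Aa}{\ell}(s,\rho,z)+\int_{\rho_0-\delta_0}^\rho\frac{aB^{(2)}+hW}{\ell}(s,r,z;\rho)\,dr=0 .
\end{equation}
If $a$ jumps at $\partial M$, this holds for almost all $(s,\rho,z)$ in question, by Fubini's theorem.

\subsection{Recovery of $h_k$, $k\geq2$, for a known potential}\label{S34}

\begin{proposition}\label{PA}
Under the assumptions of Section~\ref{S31}, if $b=0$, then $a=0$ almost everywhere in $\mathbb D$.
\end{proposition}

\begin{proof}
Suppose that $\cK$ contains a point of $\mathbb D$. Join $\Omega_-$ to it by a regular segment starting at $p$, and let $x_0$ be the first point of $\cK$ on this segment. Then $x_0\in J^-(\Omega_+)$, so there is a regular segment $[x_0,q]$ with $q\in\Omega_+$. As $n\geq2$, we can perturb its direction at $x_0$ to obtain a corner.

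We have $W_\psi=0$, and $a=0$ near $[p,x_0]\setminus\{x_0\}$. So \eqref{volt} holds with $W=0$ for almost all $(s,z)$ near $(\sigma_0,0)$. Gronwall's inequality gives $a=0$ near $x_0$, a contradiction.
\end{proof}

Now assume (i) in Theorem~\ref{T1}. Let $2\leq k\leq K$, and suppose that the coefficients of order less than $k$ agree in $\mathbb U$. By (ii)$\Rightarrow$(i), we may change $H^{(2)}$ so that they agree in all of $M$. Extend the common potential smoothly to $\widetilde M$. The waves $v_i=Q\phi_i$ and $w=Q^*\psi$ with sources in $\Omega$ are admissible in \eqref{green}, and $R_k$ is the same for both equations. Hence
\[
\int1_M\bigl(h_k^{(2)}-h_k^{(1)}\bigr)v_1\cdots v_k\,w\,dV=0 .
\]
Fix a real wave $v=Q\phi$, and apply Proposition~\ref{PA} with $h=0$ and $a=1_M(h_k^{(2)}-h_k^{(1)})v^{k-2}$. At any given point of $\mathbb U$ we can arrange $v\neq0$, by the time reversal of \eqref{prog} with a narrow bump $\eta$. Therefore $h_k^{(1)}=h_k^{(2)}$ in $\mathbb U$.

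The same induction applies to $L$. This proves both theorems when the potentials agree. In general it remains to show that they do.

\section{Recovery of the potential}\label{S4}

\begin{proposition}\label{PB}
Under the assumptions of Section~\ref{S31}, suppose that $a$ is smooth and that $h$ has no zeros in $\mathbb D\cap\supp b$. Then $a=b=0$ in $\mathbb D$.
\end{proposition}

Together with Section~\ref{S34}, this gives Theorem~\ref{T2}. We first check that it also gives Theorem~\ref{T1}, and then prove it.

\subsection{Determination at the boundary}

Assume that $\Lambda_1$ and $\Lambda_2$ agree for the two equations. We first show that $b$ vanishes to infinite order on $\Sigma$, following the method of \cite{SY}.

Forward solutions for $P_1$ and $P_2$ with the same Dirichlet data have the same Neumann data. Work near a point of $\Sigma$, with a boundary defining function $x^n$. Let $\varphi$ be the solution of the eikonal equation that equals $t$ on $\partial M$ and whose future directed rays enter $M$. For Dirichlet data $e^{i\lambda t}\chi$ with small support, the solutions have expansions $e^{i\lambda\varphi}\sum\lambda^{-k}c_k^{(j)}$ for a short time. The differences $d_k=c_k^{(2)}-c_k^{(1)}$ satisfy
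\[
d_0=0,\qquad i(2\nabla\varphi+\square_g\varphi)d_{k+1}=-P_1d_k-bc_k^{(2)},\qquad d_k=\partial_\nu d_k=0\ \text{ on }\Sigma .
\]
Suppose that $b=(x^n)^mb_m$, with $b_m$ smooth and $b_m\chi\neq0$ at a boundary point. Since $\nabla\varphi$ is transversal to $\Sigma$, induction shows that $d_k$ vanishes there to order exactly $m+2-k$ in $x^n$, for $1\leq k\leq m+1$. For $k=m+1$ this contradicts $\partial_\nu d_k=0$.

Extend $h_1^{(1)}$ and $h_2^{(1)}$ smoothly to $\widetilde M$, and extend $a$ and $b$ by zero. Then $b$ is smooth. Let $\phi\in C_c^\infty(\Omega)$. Inside $M$, replace $Q_1\phi$ by the forward solution for $P_2$ with the same Neumann data. The Dirichlet data match, so the result is $Q_2\phi$. Thus $Q_1\phi=Q_2\phi$ in $\Omega$, and \eqref{D1} follows by duality. In particular, the Neumann data of $Q_j\phi$ and of $Q_j^*\psi$ do not depend on $j$. So \eqref{green} with $k=2$ gives \eqref{D2}.

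It remains to see that $a$ is smooth across $\Sigma$. At $x_0\in\Sigma$, form a corner from two short segments that are transversal to $\Sigma$ and lie in $\Omega\cup\{x_0\}$. Since $F_\psi=0$ in $\Omega$, equation \eqref{volt} holds for almost all $(s,z)$ near $(\sigma_0,0)$. It is a Volterra equation of the second kind for $a$, with smooth kernel and smooth inhomogeneous term. Its solution is smooth. So Proposition~\ref{PB} applies.

\subsection{Unique continuation along a front}

The wave $W_\psi$ is generated in $\cK$ and may spread into the whole past of $\cK$. The next lemma uses the linear data \eqref{D1} to confine it.

We need H\"ormander's uniqueness theorem \cite[Theorem 28.3.4]{Ho} in the following form. Let $\Psi$ be smooth. Suppose that at a point $x$ we have $\langle d\Psi,d\Psi\rangle\neq0$, and $\nabla^2\Psi(X,X)>0$ for all null $X\neq0$ with $d\Psi(X)=0$. Then a smooth solution of $P_1w=0$ near $x$ that vanishes in $\{\Psi>\Psi(x)\}$ vanishes near $x$.

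\begin{lemma}\label{Lloc}
Let $p\in\Omega_-$ and $q\in\Omega_+$, and let $[p,x_+]$ be regular with $x_+\leq q$. Suppose that $\cK\cap J(p,q)$ lies in a subsegment $[x_-,x_+]$, possibly a point. Then for every neighborhood $\mathcal N$ of $[x_-,x_+]$ there are $p^-\ll p$ and $q^+\gg q$ such that
\[
\cK\cap J(p^-,q^+)\subset\mathcal N,\qquad \supp W_\psi\cap J^+(p^-)\subset\mathcal N
\]
for all $\psi\in C_c^\infty(\Omega_+)$ supported in $J^-(q^+)$. In particular, $F_\psi=0$ in $J^+(p^-)\setminus\mathcal N$.
\end{lemma}

\begin{proof}
The first inclusion follows from upper semicontinuity. Let $q_\delta$ be $q$ shifted by $\delta>0$ in $t$. Let $S_\delta$ be the closure of the union of the sets $\supp W_\psi$ with $\supp\psi\subset J^-(q_\delta)$, and put $S=\bigcap_\delta S_\delta$. By compactness it suffices to prove $S\cap J^+(p)\subset[x_-,x_+]$.

Since $W_\psi=-Q_1^*(b\,Q_2^*\psi)$, we have $S\subset J^-(\cK\cap J^-(q))$. Therefore
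\begin{equation}\label{onray}
S\cap J^+(p)\subset J(p,x_+)=[p,x_+].
\end{equation}
Suppose that the first point $x_1$ of $S$ on this segment precedes $x_-$. Then $x_1\notin\cK$, and $x_1\neq p$ by \eqref{D1}. Write $p=(\sigma,y)$ and $s=s_y-\sigma$, which is smooth near $x_1$.

Let $X$ range over the null vectors near $x_1$ with $dt(X)=1$, and let $X_0$ be the one parallel to $\nabla s$. Then $ds(X)\geq c|X-X_0|^2$, and $\nabla^2s(X_0,\cdot)=0$ by the eikonal equation. Hence
\[
|\nabla^2s(X,X)|\leq C_0\,ds(X).
\]
In local coordinates put $\chi=e^{-\lambda(t-t(x_1))}-|x-x_1|^2$. At $x_1$ we have $d\chi(X)=-\lambda$ and $\nabla^2\chi(X,X)=\lambda^2+O(\lambda)$. Fix a large $\lambda$, and then a closed ball $\cB$ about $x_1$ disjoint from $\cK$, such that in $\cB$
\[
d\chi(X)<0,\qquad \nabla^2\chi(X,X)>C_0|d\chi(X)| .
\]
Let $\Psi=s+\varepsilon\chi$. If $d\Psi(X)=0$, then $ds(X)=\varepsilon|d\chi(X)|$, and so $\nabla^2\Psi(X,X)>0$. Also $\langle d\Psi,d\Psi\rangle=2\varepsilon\,d\chi(\nabla s)+O(\varepsilon^2)>0$ for small $\varepsilon>0$. So H\"ormander's theorem applies throughout $\cB$.

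By \eqref{onray}, $s\leq0$ on $S\cap\partial\cB$, and $\chi<1$ at the points of this set where $s=0$. Thus for small $\varepsilon$ we have $\Psi<\varepsilon=\Psi(x_1)$ on $S\cap\partial\cB$. The same then holds on the compact set $S_\delta\cap\partial\cB$ for small $\delta$. As $x_1\in S_\delta$, there is $\psi$ for which the maximum of $\Psi$ on $\supp W_\psi\cap\cB$ is attained in the interior of $\cB$. But $P_1W_\psi=0$ in $\cB$, so this contradicts H\"ormander's theorem.
\end{proof}

\subsection{An estimate at a corner}

Near a corner, the common level sets of $s_y$ and $r_{y'}$ are spacelike submanifolds of dimension $n-1$. We call them leaves, and write $\Delta_{y,y'}$ for their Laplace--Beltrami operator.

\begin{lemma}\label{Lest}
Let $a$ be smooth, and let $[p_0,x_0]$, $[x_0,q_0]$ be a corner with $\cK\cap J(p_0,q_0)=\{x_0\}$. Let $\varepsilon>0$. Then for all $p=(\sigma_*,y)$ and $q=(\rho_*,y')$ close enough to $p_0$ and $q_0$,
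\begin{equation}\label{est}
\int_{\cK\cap J(p,q)}\bigl(|\Delta_{y,y'}a-hb|^2+|da\wedge dr_{y'}|^2\bigr)\,dV\leq\varepsilon\int_{\cK\cap J(p,q)}b^2\,dV.
\end{equation}
\end{lemma}

\begin{proof}
We use the coordinates $(s,r,z)$ on $\mathcal R_{\delta_0}$, chosen smoothly in $(y,y')$. Let $\delta>0$ be small. Constants below are independent of $\delta$, $p$ and $q$.

By Lemma~\ref{Lloc}, the following holds for $(p,q)$ close to $(p_0,q_0)$ and $\rho_0-\delta_0<\rho\leq\rho_*$. On $\{s\geq\sigma_*,\ r\leq\rho\}$, the functions $a$, $b$ and $W(\cdot\,;\rho)$ vanish outside $\mathcal R_\delta$, and \eqref{volt} holds for $s\geq\sigma_*$.

Write $\|\cdot\|$ for the $L^2$ norm on $\mathcal R_{\delta_0}\cap\{s\geq\sigma_*,\ r\leq\rho_*\}$, and $\|\cdot\|_\rho$ for the $L^2$ norm on its slice $r=\rho$. The norm $\|\cdot\|_{H_z^k}$ includes $k$ derivatives in $z$. Put $\mathfrak n(\rho)=\|b\|_\rho+\|b\|$, so that $\int\mathfrak n^2\,d\rho\leq C\|b\|^2$.

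We have $\nabla r=-\ell Z$, where $Z$ is $\partial_s$ plus a combination of the $\partial_{z^i}$. The principal part of $\square_g$ is $-2\ell\partial_rZ+g^{ik}\partial_{z^i}\partial_{z^k}$, where $(g^{ik})$ is the inverse metric of the leaves. The coefficient of $\partial_r$ in its first order part is $\square_gr$. Since $\cT=-2\ell Z+\square_gr$, it follows that
\[
P_1=\partial_r\cT+c_1\cT+\cE .
\]
Here $c_1$ is smooth, and $\cE$ differentiates only in $z$ and has the same principal part as $\Delta_{y,y'}$. For fixed $\rho$ put $Y=\cT W$. Then \eqref{goursat} becomes
\begin{equation}\label{Y}
\partial_rY+c_1Y+\cE W=-bB^{(2)},\qquad Y|_{r=\rho}=bA .
\end{equation}

\emph{Energy estimate.} Let $\mathfrak e(\rho)$ be the integral of $Y^2+|\partial_zW|^2$ over $\{s\geq\sigma_*,\ r\leq\rho\}$. By Poincar\'e's inequality in $z$ and the formula for $\cT$, it also controls the integrals of $W^2$ and $|\partial_sW|^2$.

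Multiply \eqref{Y} by $2Y$ and integrate over $\{s\geq\sigma,\ r'\leq r\leq\rho\}$, where $\sigma\geq\sigma_*$. The commutators $[Z,\partial_{z^i}]$ contain only $z$-derivatives. So integration by parts in $z$ turns $2Y\cE W$ into $2\ell Z(g^{ik}\partial_{z^i}W\partial_{z^k}W)$, up to terms whose integrals are $O(\mathfrak e)$. We obtain
\[
\int_{r=r',\,s\geq\sigma}Y^2+2\int_{s=\sigma,\,r'\leq r\leq\rho}\ell g^{ik}\partial_{z^i}W\partial_{z^k}W\leq C(\mathfrak n^2+\mathfrak e).
\]
Integrate the first term in $r'$ and the second in $\sigma$, each over a range of length at most $2\delta$. This gives $\mathfrak e\leq C\delta(\mathfrak n^2+\mathfrak e)$, and hence $\mathfrak e\leq C\delta\mathfrak n^2$.

\emph{First derivatives of $a$.} Let $\mathcal I=\int_{\rho_0-\delta_0}^\rho\ell^{-1}hW\,dr$. By the Cauchy--Schwarz inequality,
\[
\|\mathcal I\|_\rho+\|\partial_s\mathcal I\|_\rho+\|\partial_z\mathcal I\|_\rho\leq C\delta^{1/2}\mathfrak e^{1/2}\leq C\delta\mathfrak n .
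\]
The integral operator acting on $a$ in \eqref{volt} has norm $O(\delta)$, also in norms that include derivatives in $s$ and $z$. It can be absorbed, and therefore
\begin{equation}\label{first}
\|a\|+\|\partial_sa\|+\|\partial_za\|\leq C\delta\|b\| .
\end{equation}
This bounds $da\wedge dr$.

\emph{Second derivatives of $a$.} We may assume $\delta_0$ so small that $-\cE$ is coercive on $H_0^1(\{|z|<\delta_0\})$. The Dirichlet inverse $\cE^{-1}$ maps $L^2$ to $H^2$ and $H^{-1}$ to $H^1$, and depends smoothly on $(s,r,y,y')$. By \eqref{Y},
\[
W=-\cE^{-1}\bigl(\partial_rY+c_1Y+bB^{(2)}\bigr).
\]
Put $G=\cE^{-1}(bA)$. An integration by parts in $r$ gives
\[
\mathcal I=-\ell^{-1}hG+\int_{\rho_0-\delta}^\rho\Bigl(\bigl[\partial_r(\ell^{-1}h\,\cE^{-1})\bigr]Y-\ell^{-1}h\,\cE^{-1}\bigl(c_1Y+bB^{(2)}\bigr)\Bigr)dr .
\]
The last integral has $H_z^2$ norm $O(\delta^{1/2}\|b\|)$. So \eqref{volt} yields first $\|a\|_{H^2_z}\leq C\|b\|$, and then
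\[
\|Aa-hG\|_{H_z^2}\leq C\delta^{1/2}\|b\| .
\]
Since $b$ is supported in $|z^1|\leq\delta$, the one-dimensional Sobolev inequality and duality give $\|G\|_{H^1_z}\leq C\|b\|_{H_z^{-1}}\leq C\delta^{1/2}\|b\|$. Now apply $\cE$ to $Aa-hG$ and use \eqref{first}. The result is $\|\Delta_{y,y'}a-hb\|\leq C\delta^{1/2}\|b\|$. A small $\delta$ gives \eqref{est}.
\end{proof}

\subsection{Proof of Proposition \ref{PB}}\label{S44}

Suppose that $\cK$ meets $\mathbb D$.

\medskip\noindent\textbf{Step 1: an extreme point.}
For some $y\in\omega_-$ and $y'\in\omega_+$, the function $s_y\cdot(T-r_{y'})$ has a positive maximum $\mu$ on the compact set $\cK\cap\{s_y\geq0,\ r_{y'}\leq T\}$. Let it be attained at $x_0\in\mathbb D$. We will show that $a=b=0$ near $x_0$, which is a contradiction.

Put $p=(s_y(x_0),y)\in\Omega_-$ and $q=(r_{y'}(x_0),y')\in\Omega_+$. By (G1), there are null geodesics $\gamma_-$ from $p$ to $x_0$ and $\gamma_+$ from $x_0$ to $q$. We extend them maximally. Choose $p_1\in\Omega_-$ on $\gamma_-$ shortly after $p$, and $q_1\in\Omega_+$ on $\gamma_+$ shortly before $q$.

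Let $x\in\cK_0:=\cK\cap J(p_1,q_1)$. Maximality forces $s_y(x)=s_y(x_0)$ and $r_{y'}(x)=r_{y'}(x_0)$. So $p\not\ll x$ and $x\not\ll q$. By (G1), $x$ lies on both $\gamma_-$ and $\gamma_+$, and the segments $[p_1,x]\subset\gamma_-$ and $[x,q_1]\subset\gamma_+$ are regular.

Let $x_-$ and $x_+$ be the first and last points of $\cK_0$ on $\gamma_-$. If they differ, then $\gamma_-=\gamma_+$, because there is only one causal curve from $x_-$ to $q_1$. So either $\gamma_-=\gamma_+$, or we have a corner at $x_0$ with $\cK_0=\{x_0\}$.

\medskip\noindent\textbf{Step 2: the case $\gamma_-=\gamma_+$.}
Apply Lemma~\ref{Lprog} to $[x_-,q_1]$, and let $r$ and $\cO$ be as there. Then $\cO\supset[x_-,x_+]$, since $x_+\notin\Omega_+$. Apply Lemma~\ref{Lloc} to $p_1,q_1$ and a neighborhood $\mathcal N\Subset\cO$.

For $x$ near $x_0$, let $\gamma_x$ be the null geodesic through $x$ tangent to $\nabla r$. Every other null geodesic $\gamma$ through $x$ has $dr(\dot\gamma)>0$ at $x$. If $\gamma$ is close to $\gamma_x$, it comes from $\Omega_-\cap J^+(p^-)$, so \eqref{star} holds for it. The integrand in \eqref{star} vanishes outside $\mathcal N$.

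As $\gamma\to\gamma_x$, the integral converges while $dr(\dot\gamma)\to0$. Hence $a(x)=0$. The integral therefore vanishes for all these $\gamma$, and in the limit for $\gamma_x$. Now move $x$ along $\gamma_x$, which keeps $r(x)$ fixed, and differentiate. This gives $h(x)W(x;r(x))=0$ near $x_0$.

If $x_0\in\supp b$, then $h(x_0)\neq0$, so $W(x;r(x))=0$ near $x_0$. Since $\nabla r$ is tangent to the level sets of $r$, \eqref{goursat} gives $b=0$ there. Thus $a=b=0$ near $x_0$.

\medskip\noindent\textbf{Step 3: a supporting function at a corner.}
From now on $\cK_0=\{x_0\}$ and $\gamma_-\neq\gamma_+$. Choose $p_2\in\Omega_-$ on $\gamma_-$ shortly after $p_1$. Write $p_i=(t_i,y_i)$ and $s_i=s_{y_i}$, and let $r_1=r_{y_1'}$, where $q_1\in\R\times\{y_1'\}$. Let $\mathcal L$ be the leaf of $(s_2,r_1)$ through $x_0$. We construct a smooth function $\Phi$ near $x_0$ such that:
\begin{enumerate}
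\item[(a)] $\Phi(x_0)=0$, and $\Phi\geq c|x-x_0|^2$ on $\cK$, with $c>0$;
\item[(b)] $d\Phi=-c'\,ds_2+c''\,dr_1$ at $x_0$, with $c',c''>0$;
\item[(c)] $\Phi|_{\mathcal L}$ has a nondegenerate maximum at $x_0$.
\end{enumerate}
By transitivity of $\leq$,
\[
s_y(x)\geq s_y(s_1(x),y_1),\qquad r_{y'}(x)\leq r_{y'}(r_1(x),y_1'),
\]
with equality at $x_0$. Since $[p,p_1]$ and $[q_1,q]$ are regular, the right sides are smooth functions of $s_1$ and of $r_1$ with positive derivatives. Thus
\[
\Phi_0=\mu-s_y(s_1,y_1)\bigl(T-r_{y'}(r_1,y_1')\bigr)
\]
vanishes at $x_0$ and is nonnegative on $\cK$ near $x_0$. It satisfies (b), because $ds_1=\alpha\,ds_2$ at $x_0$ with $\alpha>0$.

On $\mathcal L\subset J^+(p_1)$ the function $s_1$ has a minimum at $x_0$. We claim that it is nondegenerate. Its Hessian is the restriction of $\nabla^2(s_1-\alpha s_2)$, a form that annihilates $\dot\gamma_-$. If $X\in T_{x_0}\mathcal L$ is in the kernel of the Hessian, then $\nabla_X\nabla(s_1-\alpha s_2)$ is orthogonal to $T_{x_0}\mathcal L\oplus\R\dot\gamma_-$. So it is parallel to $\dot\gamma_-$.

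Let $J_1,J_2$ be the Jacobi fields along $\gamma_-$, parametrized with velocity $\nabla s_1$, that have the value $X$ and the derivatives $\nabla_X\nabla s_1$ and $\alpha\nabla_X\nabla s_2$ at $x_0$. The field $J_i$ comes from varying the generators of the light cone of $p_i$, so it is tangent to $\gamma_-$ at $p_i$. The difference $J_1-J_2$ is tangent to $\gamma_-$ everywhere. So $J_1$ is tangent at both $p_1$ and $p_2$. After subtracting a tangential Jacobi field it vanishes at both points. These points are not conjugate, so $J_1$ is tangential and $X=0$.

This proves the claim, and (c) for $\Phi_0$. We take $\Phi=\Phi_0+c|x-x_0|^2$ with $c$ small.

\medskip\noindent\textbf{Step 4: averaging over pairs of cones.}
We now let $\zeta=(y,y')$ vary. Write $\pi=(\sigma,\rho,\zeta)$ and $J_\pi=J((\sigma,y),(\rho,y'))$, and let $\pi_0$ correspond to $(p_2,q_1)$. Let $\Pi(x,\zeta)$ be the tangent space at $x$ to the leaf of $(s_y,r_{y'})$, and put
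\[
\vartheta(x,\zeta)=\bigl|d\Phi|_{\Pi(x,\zeta)}\bigr|,\qquad E(x,\zeta)=|\Delta_{y,y'}a-hb|^2+|da\wedge dr_{y'}|^2 .
\]
A spacelike $(n-1)$-plane is determined by its two null normal directions. So by (G2), $\zeta\mapsto\Pi(x,\zeta)$ is a submersion into the Grassmannian.

By (c), for $\pi$ near $\pi_0$ the function $\Phi$ has a nondegenerate local maximum near $x_0$ on the leaf $\{s_y=\sigma,\ r_{y'}=\rho\}$. Its value $\mathfrak m(\pi)$ is smooth. By (b) and (c), for $x$ in a small ball $\cB$ about $x_0$,
\begin{equation}\label{m}
\partial_\sigma\mathfrak m<0<\partial_\rho\mathfrak m,\qquad c\vartheta^2\leq\mathfrak m(s_y(x),r_{y'}(x),\zeta)-\Phi(x)\leq C\vartheta^2 .
\end{equation}
Fix a small compact neighborhood $\mathcal P=I_1\times I_2\times\mathcal Z$ of $\pi_0$ such that $\cK\cap J_\pi\subset\cB$ for $\pi\in\mathcal P$. Shrink $\mathcal Z$, and choose a ball $\cB'\subset\cB$ about $x_0$, so that $(s_y(x),r_{y'}(x))$ stays in a compact subset of the interior of $I_1\times I_2$ for $(x,\zeta)\in\cB'\times\mathcal Z$. None of these choices, and none of the constants $c,C$ below, depends on the parameter $\varepsilon$ of Lemma~\ref{Lest}.

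By \eqref{m}, $\Phi\leq\mathfrak m(\pi)$ on $\cK\cap J_\pi$. If $\mathfrak m(\pi)\leq0$, then (a) shows that $\cK\cap J_\pi$ is empty or equal to $\{x_0\}$. In the first case it is empty for nearby $\pi$. In the second case \eqref{m} forces $\sigma=s_y(x_0)$ and $\rho=r_{y'}(x_0)$, so Lemma~\ref{Lest} applies at $\pi$. By compactness, for each $\varepsilon>0$ there is $\delta>0$ such that \eqref{est} holds for all $\pi\in\mathcal P$ with $\mathfrak m(\pi)\leq\delta$.

Multiply \eqref{est} by $e^{-\lambda\mathfrak m(\pi)}$, with $\lambda\to\infty$, and integrate over $\mathcal P$. Parameters with $\mathfrak m>\delta$ contribute an exponentially small error. So do points of $\cK\setminus\cB'$, by (a). For fixed $(x,\zeta)\in\cB'\times\mathcal Z$, the integral in $(\sigma,\rho)$ runs over $\sigma\leq s_y(x)$, $\rho\geq r_{y'}(x)$. It is comparable to $\lambda^{-2}e^{-\lambda\mathfrak m(s_y(x),r_{y'}(x),\zeta)}$. Hence
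\begin{equation}\label{avg}
\int_{\cB'}e^{-\lambda\Phi}\int_{\mathcal Z}e^{-C\lambda\vartheta^2}E\,d\zeta\,dV\leq C\varepsilon\int_{\cB'}e^{-\lambda\Phi}b^2\int_{\mathcal Z}e^{-c\lambda\vartheta^2}d\zeta\,dV+O(e^{-\delta'\lambda}).
\end{equation}
Here and below $\delta'>0$ may depend on $\varepsilon$ and may decrease from line to line.

By (b), $d\Phi$ is spacelike. Let $\mathbf n$ be the unit vector along $\nabla\Phi$. Use coordinates $(\Phi,\xi)$, $\xi\in\R^n$, to identify $\ker d\Phi$ with $\R^n$. The planes near $T_{x_0}\mathcal L$ are parametrized by
\[
\Pi=\{e+\theta(e)\mathbf n:e\in\Pi'\},
\]
where $\Pi'\subset\ker d\Phi$ is a spacelike hyperplane and $\theta\in(\Pi')^*$. Then $\vartheta$ is comparable to $|\theta|$. By the submersion property, the image of $d\zeta$ has a bounded density with respect to $d\Pi'\,d\theta$. If $\cB'$ is small, this density is bounded below for small $\theta$ and for $\Pi'$ in a fixed neighborhood $\mathcal G$ of $T_{x_0}\mathcal L$.

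The inner integral on the right of \eqref{avg} is therefore at most $C\lambda^{-(n-1)/2}$. On the left we keep only $\Pi'\in\mathcal G$ and $|\theta|\leq\lambda^{-1/2}$, and make two observations.

First, for $\theta=0$ the vector $\nabla r_{y'}$ is parallel to $\mathbf t\pm\mathbf n$, with a fixed sign, where $\mathbf t$ is the future unit normal of $\Pi'$ in $\ker d\Phi$. This direction varies with $\Pi'$. So for large $\lambda$, the mean of $|da\wedge dr_{y'}|^2$ is at least $c|da|^2$.

Second, $\Delta_{y,y'}a=\tr_\Pi\nabla^2a+O(|da|)$. The metric of $\Pi$ is $g|_{\Pi'}+\theta\otimes\theta$, so
\[
(1+\langle\theta,\theta\rangle)\bigl(\tr_\Pi\nabla^2a-hb\bigr)
\]
is a polynomial in $\theta$ of degree at most four. The mean square of such a polynomial on a ball bounds its square at the center, with a constant independent of the radius.

Thus \eqref{avg} implies
\begin{equation}\label{avg2}
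\int_{\cB'}e^{-\lambda\Phi}\Bigl(|da|^2+\int_{\mathcal G}|\tr_{\Pi'}\nabla^2a-hb|^2\,d\Pi'\Bigr)dV\leq C\varepsilon\int_{\cB'}e^{-\lambda\Phi}b^2\,dV+O(e^{-\delta'\lambda}).
\end{equation}

\medskip\noindent\textbf{Step 5: ellipticity on the level sets of $\Phi$.}
We have $\tr_{\Pi'}\nabla^2a=\mathfrak q_{\Pi'}(x,\partial_\xi)a+O(|da|)$, where
\[
\mathfrak q_{\Pi'}(x,\eta)=\langle\eta,\eta\rangle+\eta(\mathbf t)^2
\]
in the induced metric of the level set. As $\Pi'$ runs through $\mathcal G$, the vector $\mathbf t$ fills an open subset of the unit hyperboloid in $\R^n$, with $n\geq2$. So for $\eta\neq0$ the function $\Pi'\mapsto\mathfrak q_{\Pi'}(x_0,\eta)$ is not constant. By homogeneity and compactness,
\[
\int_{\mathcal G}|\mathfrak q_{\Pi'}(x_0,\eta)w_1+w_2|^2\,d\Pi'\geq c\bigl(|\eta|^4|w_1|^2+|w_2|^2\bigr),\qquad w_1,w_2\in\mathbb C .
\]
On a level set $\Phi=e\leq e_0$, the functions $a$ and $b$ are supported within distance $Ce_0^{1/2}$ of $x_0$, by (a). Apply the last inequality to the Fourier transforms of $a$ and $hb$ in $\xi$. For small $e_0$, independent of $\varepsilon$, the error from freezing the coefficients at $x_0$ is absorbed. We get
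\[
\int_{\Phi=e}\bigl(|\partial_\xi^2a|^2+|hb|^2\bigr)d\xi\leq C\int_{\Phi=e}\Bigl(|da|^2+\int_{\mathcal G}|\tr_{\Pi'}\nabla^2a-hb|^2\,d\Pi'\Bigr)d\xi .
\]
Either $h(x_0)\neq0$ or $b=0$ near $x_0$. In both cases $|b|\leq C|hb|$ near $x_0$. Multiply by $e^{-\lambda\Phi}$, integrate over the level sets, and use \eqref{avg2}. The region $\Phi>e_0$ only adds an exponentially small term. Fixing $\varepsilon$ so small that the term $C\varepsilon b^2$ is absorbed, we find
\[
\int_{\cB'}e^{-\lambda\Phi}\bigl(|da|^2+b^2\bigr)\,dV=O(e^{-\delta'\lambda}),\qquad\lambda\to\infty .
\]
Therefore $da=0$ and $b=0$ in $\cB'\cap\{\Phi<\delta'\}$. Since $a=0$ where $\Phi<0$, we conclude that $a=b=0$ near $x_0$. This proves Proposition~\ref{PB}, and with it Theorems~\ref{T1} and~\ref{T2}.\qed

\section{Discussion}\label{S5}

The restriction $n\geq2$ is necessary. Take $N=[-1,1]$, $T=4$ and
\[
g=-c(x'-t+2)^2dt^2+(dx')^2,
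\]
where the smooth function $c$ satisfies $\frac1{10}\leq c\leq1$, $c(0)=1$, and $c=\frac1{10}$ outside $(-\frac1{10},\frac1{10})$. The right-moving ray $x'=t-2$ shows that $(2,0)\in\mathbb U$. The left-moving ray through this point stays in $|x'|\leq\frac3{10}$ for $0\leq t\leq4$, so nearby left-moving rays also miss the boundary.

Let $(s,r)$ be null coordinates with $s$ constant on right-moving rays. If $\square_gv=0$, then $\partial_rv$ is constant on left-moving rays. So solutions that vanish near $t=0$, or near $t=4$, depend only on $s$ near $(2,0)$. Choose $h_2\not\equiv0$ with $h_2\,dV=\partial_r\chi\,ds\,dr$, where $\chi$ is supported near this point. By \eqref{green}, the nonlinearities $H=h_2u^2$ and $H=0$ have the same $\Lambda_1$ and $\Lambda_2$.

Without some condition like \eqref{hyp}, Theorem~\ref{T1} would contain the linear problem for every metric, which we do not address. With three or more waves, the potential is recovered from interior data under weaker nonvanishing conditions in \cite{LLPoT,CLZ}. We do not know whether, for $K=2$, it is enough that $h_2\neq0$ on a dense set. We also leave open whether two waves determine an unknown metric.

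\end{document}
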